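# JT Supergravity and the Untruncated String Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson has proposed to define Jackiw–Teitelboim supergravity beyond perturbation theory through a string equation of infinite order, which contains a parameter $\Gamma$. This paper proves that the equation has a smooth real solution with the required boundary behaviour exactly when $\Gamma>-1$, and that it then has only one. The infinite sum in the equation converges absolutely, the associated Hamiltonian has spectrum $[0,\infty)$, and the topological expansion of the potential is asymptotic to the solution to all orders. Truncations after $K$ couplings converge with error $O(K^{-(2-\epsilon)K})$. The main step is to show that the string equation fixes the scattering phase of the Hamiltonian exactly. At finite order, the same argument proves the uniqueness conjectured by Claeys, Its and Krasovsky for their pole-free solutions of the Painlevé II hierarchy.

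## I. Introduction

The topological expansion of Jackiw–Teitelboim (JT) gravity is that of a double-scaled random matrix model [2]. Stanford and Witten [3] extended this correspondence to JT supergravity. The theories considered here belong to the Altland–Zirnbauer ensembles $(2\Gamma+1,2)$, with $\Gamma=0,\pm\frac12$ as the basic cases. Their disc spectral density is

$$\rho_0(E)=\frac{\cosh(2\pi\sqrt E)}{\pi\hbar\sqrt E},\qquad \hbar=e^{-S_0}.\tag{1}$$

An expansion in $\hbar$ does not by itself define a theory at finite $\hbar$. Johnson [1] proposed a definition built from type 0A minimal strings. It uses the Hamiltonian $\mathcal H=-\hbar^2\partial_x^2+u(x)$, whose potential solves the string equation of refs. [4]:

$$u\mathcal R^2-\frac{\hbar^2}{2}\mathcal R\mathcal R''+\frac{\hbar^2}{4}\mathcal R'^2=\hbar^2\Gamma^2,\qquad \mathcal R=x+\sum_{k\ge1}t_kR_k[u].\tag{2}$$

Here $R_k[u]=u^k+\cdots$ is the Gel'fand–Dikii polynomial [5], of differential order $2k-2$. In terms of the normalized continuum wavefunctions of $\mathcal H$, the spectral density is

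$$\rho(E)=\int_{-\infty}^{\mu}\psi(E,x)^2\,dx.\tag{3}$$

Reproducing (1) requires every $t_k$ to be non-zero, so (2) has infinite order. Ref. [1] left open whether the sum converges, whether a solution exists, and whether the boundary conditions determine it.

Later work has solved truncations of (2) numerically, in ref. [6] and recently in ref. [7]. Transseries methods have also been applied to related models [8]. The closest exact results are the following.

- For $k=1$, equation (2) maps to Painlevé II. The relevant solution is understood through the work of Hastings and McLeod [9] and its extension to a general parameter [10].
- At higher finite order, Fredholm determinants give solutions of the homogeneous Painlevé II hierarchy [11], which corresponds to $\Gamma=\pm\frac12$.
- Claeys, Its and Krasovsky [12] constructed pole-free solutions of the odd members of that hierarchy, corresponding to $\Gamma=1$. They conjectured that the asymptotics determine these solutions uniquely.
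- At infinite order, Eniceicu, Murdia and Torchylo [13] obtained a convergent Fredholm determinant for the type 0B partition function. That theory is related to the pair $\Gamma=\pm\frac12$.

None of these treats the infinite-order equation at general $\Gamma$, or at the value $\Gamma=0$ of the orientable theory. None proves uniqueness beyond $k=1$.

This paper settles existence and uniqueness for all real $\Gamma$ and all $\hbar>0$. The threshold is $\Gamma=-1$, near which a degeneration of the $k=1$ solution was seen numerically in ref. [14]. Section II states the result. Section III shows that (2) fixes the scattering data of $\mathcal H$, and deduces uniqueness. Section IV constructs the solution from those data, and section V discusses what remains open.

Several tools are borrowed. The linear system in the energy goes back to refs. [15]. The last step of the uniqueness proof adapts Bennewitz's proof of the Borg–Marchenko theorem [16]. The construction uses vanishing lemmas [10, 17] and nonlinear steepest descent [18], here with a transcendental phase.

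## II. The Disc Level and the Main Result

The couplings are assumed non-negative, with constants $k_0\ge1$ and $A>0$ such that

$$t_{k_0}>0,\qquad t_{k+1}\le\frac{A\,t_k}{(k+1)^2}\quad(k\ge k_0).\tag{4}$$

Put $c_k=4^{-k}\binom{2k}{k}$ and $T_k=t_k/c_k$, and define the entire functions

$$F(v)=\sum_{k\ge1} t_kv^k,\qquad b(x,E)=x+\sum_{k\ge1} T_kE^k,\qquad \theta(p)=\sum_{k\ge1}\frac{T_k\,p^{2k+1}}{2k+1}.\tag{5}$$

The classical potential $u_0$ satisfies $F(u_0)=-x$ for $x<0$ and vanishes for $x>0$. It gives the disc density $\rho_0=b(\mu,E)/(2\pi\hbar\sqrt E)$, which equals (1) when

$$\mu=2,\qquad t_k=\frac{2\pi^{2k}}{(k!)^2},\qquad\text{so that}\quad \mu p+\theta(p)=\frac{\sinh 2\pi p}{\pi}.\tag{6}$$

The couplings printed in ref. [1] differ from these by an overall constant, and both choices obey (4). So do those of every single minimal model, of ordinary JT gravity [19], and of the $\mathcal N=1$ Virasoro minimal strings [7].

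An equation of infinite order needs a precise notion of solution. Let

$$\mathcal M(x)=\sum_{1\le k<k_0}|R_k[u]|+\sum_{k\ge k_0}t_k|R_k[u]|.\tag{7}$$

A smooth real function $u$ on $\mathbb R$ is an *admissible solution* if:

- **(a)** The series (7) converges locally uniformly, $\mathcal R$ is smooth, and (2) holds.
- **(b)** As $x\to+\infty$, $u=O(x^{-1-\epsilon})$ for some $\epsilon>0$, and $\mathcal M\to0$.
- **(c)** As $x\to-\infty$, $u\to+\infty$ and $\mathcal M$ grows at most polynomially. If $\Gamma\ne0$, then $\mathcal R$ eventually has the sign of $\Gamma$.

The sign condition is needed because (2) contains only $\Gamma^2$. It selects the branch $\mathcal R\simeq\hbar\Gamma/\sqrt u$ used in ref. [1]. At finite order, the conditions on $\mathcal M$ follow from the usual power-law boundary conditions on $u$ (section III D).

**Theorem.** *Assume (4), and let $\hbar>0$ and $\Gamma\in\mathbb R$.*

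*(i) An admissible solution exists if and only if $\Gamma>-1$, and it is then unique. It is real analytic, with $u=O(x^{-2})$ as $x\to+\infty$ and $u-u_0\to0$ as $x\to-\infty$.*

*(ii) The spectrum of $\mathcal H$ is $[0,\infty)$ and is purely absolutely continuous. For $E>0$, as $x\to+\infty$,*

$$\psi(E,x)=\frac{1}{\sqrt{\pi\hbar}\,E^{1/4}}\cos\left(\frac{x\sqrt E+\theta(\sqrt E)}{\hbar}-\frac{\pi\Gamma}{2}-\frac\pi4\right)+o(1).\tag{8}$$

*(iii) As $\hbar\to0$, locally uniformly in $x>0$, $u$ has an asymptotic expansion to all orders. It is the formal solution $\hbar^2(\Gamma^2-\frac14)/x^2+\cdots$ of (2). For fixed $\mu,E>0$,*

$$\rho(E)=\rho_0(E)-\frac{1}{4\pi E}\cos\left(2\pi\int_0^E\rho_0-\pi\Gamma\right)+O(\hbar).\tag{9}$$

*(iv) Let $u_K$ and $\rho_K$ be obtained by setting $t_k=0$ for $k>K$. For every $\epsilon>0$, both $u_K-u$ and $\rho_K-\rho$ are $O(K^{-(2-\epsilon)K})$, locally uniformly in $x\in\mathbb R$ and $E>0$ respectively.*

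From now on $\hbar=1$. It is restored by dividing $x$ and all $t_k$ by $\hbar$. Dots denote $E$-derivatives, and $c,C$ denote positive constants. For $E\notin[0,\infty)$, put $z=\sqrt{-E}$ with $\operatorname{Re}z>0$, put $p=iz$, and define

$$\xi=-i\big(xp+\theta(p)\big)=xz+\int_0^E F'(v)\sqrt{v-E}\,dv,\qquad 2E\dot\xi=zb.\tag{10}$$

The following estimate is what makes the infinite sum manageable.

**Lemma 1.** *There are $\eta,h>0$, depending only on $k_0$ and $A$, such that for $p=s+iy$ with $0\le y\le\min(\eta|s|,h)$,*

$$\operatorname{Re}\xi\ge y\left(x+\tfrac12\theta'(s)\right).\tag{11}$$

*Proof.* Put $D_k=(2k)!\,T_k$. Then (4) says that $D_{k+1}\le4AD_k$ for $k\ge k_0$. Choose $4Ah^2\le1$ and $\eta^2k_0(2k_0)!\le1$. For $l\ge1$,

$$y^{2l}\theta^{(2l+1)}(s)=\sum_{k\ge0}\frac{y^{2l}D_{k+l}\,s^{2k}}{(2k)!}.$$

The terms with $k\ge k_0$ sum to at most $\theta'(s)$. For $k<k_0$, put $n=\min(k+l,k_0)$. That term is at most $\eta^2D_ns^{2n}\le\eta^2(2k_0)!\,\theta'(s)$. The whole sum is therefore at most $2\theta'(s)$. Taylor expansion in $y$ gives $\operatorname{Im}\theta\ge(3-2\sinh1)\,y\theta'(s)\ge\frac12y\theta'(s)$. ∎

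The image of this region under $E=p^2$ will be called the *lens*. It surrounds the positive real axis. Far out on its boundary, $\operatorname{Re}\xi\ge c|E|^n$ for every $n$ with $t_n>0$.

## III. String Equations and Scattering

In this section $u$ is any admissible solution.

### A. A linear form of the equation

The functions $r_k=c_kR_k[u]$ are the coefficients of the unique formal solution $r=1+\sum r_kE^{-k}$ of the Gel'fand–Dikii equation

$$(E-u)r^2+\tfrac12rr''-\tfrac14r'^2=E.\tag{12}$$

They obey $r_1=u/2$ and $r_{k+1}'=Lr_k$, where $L=u\partial_x+\frac12u'-\frac14\partial_x^3$ [5]. Define

$$B(x,E)=b(x,E)+\sum_{j\ge1}r_j\sum_{n\ge0}T_{j+n}E^n.\tag{13}$$

For $j\ge k_0$, condition (4) gives $T_{j+n}\le(4A)^nT_j/(2n)!$. Hence $B$ is entire in $E$, with $B(x,0)=\mathcal R$ and $|B-b|\le C(E)\mathcal M$.

For finite sums, the recursion telescopes to $(L-E\partial_x)B=L\mathcal R-E$. Locally uniform convergence extends this to the infinite sum, in the sense of distributions.

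The derivative of (2) is $2\mathcal R\,L\mathcal R=0$. Since $L\mathcal R$ also vanishes on any interval where $\mathcal R=0$, it vanishes everywhere. Thus

$$(L-E\partial_x)B=-E,\tag{14}$$

and in particular $B$ is smooth.

Now put $\mathcal Dy=2E\dot y-By'+\frac12B'y$. If $\mathcal Hy=Ey$, direct differentiation gives

$$(\mathcal H-E)\mathcal Dy=2\big[E+(L-E\partial_x)B\big]y=0.$$

So $\mathcal D$ maps solutions of the Schrödinger equation to solutions. For such solutions, $\mathcal Dy=0$ is the system

$$2E\,\partial_E\binom{y}{y'}=\mathcal A\binom{y}{y'},\qquad \mathcal A=\begin{pmatrix}-\frac12B'&B\\ (u-E)B-\frac12B''&\frac12B'\end{pmatrix}.\tag{15}$$

The matrix $\mathcal A$ is entire and traceless. Equation (2) states that its determinant at $E=0$ is $-\Gamma^2$.

### B. The wavefunctions

**The left solution.** Since $u\to+\infty$ on the left, the Weyl function there is meromorphic. Clearing its poles gives a solution $\varphi(x,E)$ that decays as $x\to-\infty$, is entire in $E$, is real for real $E$, and is non-trivial for every $E$. The decay is at least exponential, locally uniformly in $E$, so $\dot\varphi$ decays too.

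For real $E$, $\varphi$ is monotone near $-\infty$. Write

$$\mathcal D\varphi=2E\dot\varphi-\tfrac32B\varphi'+\tfrac12(B\varphi)'.$$

By (c), $B$ is polynomially bounded. The average of $\mathcal D\varphi$ over $[x,x+1]$ therefore tends to zero as $x\to-\infty$. This excludes the growing solution, so $\mathcal D\varphi=-\gamma(E)\varphi$ with $\gamma$ real and entire.

Multiplying $\varphi$ by $\exp\int_0^E(\gamma(s)-\gamma(0))\,ds/2s$ makes $\gamma$ constant. Then

$$\mathcal D(z^\gamma\varphi)=0,\qquad\text{and at }E=0,\quad\left(\frac{\mathcal R}{\varphi^2}\right)'=-\frac{2\gamma}{\varphi^2}.\tag{16}$$

At $E=0$ the vector $(\varphi,\varphi')$ is an eigenvector of $\mathcal A$ with eigenvalue $\gamma$, so $\gamma^2=\Gamma^2$. If $\gamma\ne0$, integrating the second relation in (16) shows that $\mathcal R$ has the sign of $\gamma$ near $-\infty$. Hence $\gamma=\Gamma$.

**The right solution.** Since $u$ is integrable at $+\infty$, there is a Jost solution $f=e^{-zx}m(x,z)$. The factor $m$ is analytic for $\operatorname{Re}z>0$ and continuous up to the imaginary axis away from $z=0$. It tends to $1$ as $x\to+\infty$, and also as $|z|\to\infty$, uniformly in $\arg z$.

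For $z>0$, the Volterra equation gives $m'=O(x^{-1-\epsilon})$, and Cauchy's estimate gives $\dot m\to0$. By (b), $B-b\to0$. Therefore

$$\frac{\mathcal Df}{f}=z(b-x)+\tfrac12B'+o(1).$$

The average of $B'$ over $[x,x+1]$ tends to $1$. This again excludes the growing solution, and it gives $\mathcal Df=\big(z(b-x)+\frac12\big)f$. By (10) and analytic continuation,

$$g=2^{-1/2}z^{\Gamma-1/2}e^{-\xi}m\qquad\text{satisfies}\qquad\mathcal D(z^{-\Gamma}g)=0.\tag{17}$$

**The spectrum.** Because $\mathcal A$ is traceless, the Wronskian $\varphi'g-\varphi g'$ is independent of $E$ as well as of $x$. It is real, and it is non-zero because $\mathcal H$ has no non-real eigenvalues. Normalize it to $1$. The diagonal Green's function is then $G=\varphi g$.

Let $g_\pm$ be the boundary values of $g$ at $E\pm i0$, for $E>0$. Their difference has zero Wronskian with $\varphi$. Letting $x\to+\infty$ gives $g_+g_-'-g_+'g_-=-iE^\Gamma$. These two facts imply

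$$g_+-g_-=iE^\Gamma\varphi.\tag{18}$$

Since $\mathcal H$ is bounded below, $G=\int d\sigma_x(s)/(s-E)$ for a positive measure with $\int d\sigma_x/(1+|s|)<\infty$. By (18), on the positive axis

$$d\sigma_x=\psi^2\,dE,\qquad\psi=(E^\Gamma/2\pi)^{1/2}\varphi.$$

Choose $x$ with $\varphi(x,0)\ne0$. Local finiteness of $\sigma_x$ then forces $\Gamma>-1$. Equations (17) and (18) also give (8).

To control $E=0$, define

$$w=-\frac{z^{2\Gamma}}{2\sin\pi\Gamma}\quad(\Gamma\notin\mathbb Z),\qquad w=-\frac{E^\Gamma\log z}{\pi}\quad(\Gamma\in\mathbb Z).\tag{19}$$

In both cases $w_+-w_-=iE^\Gamma$, so $g-w\varphi$ is single valued.

Solutions of the regular singular system (15) are $O(|z|^{-|\Gamma|-\epsilon})$ at the origin, for every $\epsilon>0$. Since $\Gamma>-1$, it follows that $g=o(1/|E|)$. Thus $g-w\varphi$ is entire, and $\sigma_x$ has no atom at zero. Finally, $G$ is analytic for $E<0$, so there is no negative spectrum. This proves (ii) for any admissible solution.

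### C. Uniqueness

Take two admissible solutions, labelled $1$ and $2$, with the same $\Gamma$ and the same couplings. At fixed $x$, consider

$$\Delta(E)=\varphi_1g_2-g_1\varphi_2=\varphi_1(g_2-w\varphi_2)-(g_1-w\varphi_1)\varphi_2.$$

The second form shows that $\Delta$ is entire. Also

$$\Delta=G_1\,\frac{m_2}{m_1}-G_2\,\frac{m_1}{m_2},$$

because the factor $e^{-\xi}$ is common to both solutions and cancels. So $|\Delta|\le2(|G_1|+|G_2|)$ for large $|E|$.

On the circle $E=\varrho e^{i\vartheta}$,

$$|G|\le\frac{2}{|\sin\vartheta|}\int\frac{d\sigma_x(s)}{|s|+\varrho}.$$

The integral tends to zero as $\varrho\to\infty$, and $|\sin\vartheta|^{-1/2}$ is integrable. The circular means of the subharmonic function $|\Delta|^{1/2}$ therefore tend to zero, and so $\Delta\equiv0$.

For non-real $E$ this gives $\varphi_1/g_1=\varphi_2/g_2$ at every $x$. Differentiating in $x$ gives $g_1^2=g_2^2$, and hence $u_1=u_2$.

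### D. Minimal models and the Painlevé II hierarchy

Suppose now that $t_K>0$ is the last non-zero coupling, and take $k_0=K$. Sections III A–C never used the signs of the lower couplings, so these may be arbitrary real numbers.

**Lemma 2.** *Let $|v|\le1$ on $[-1,1]$. Suppose that $v^{(n)}$ equals a polynomial in $v$ and its derivatives, each monomial of which has fewer than $n$ derivatives in total. Suppose that the coefficients and their derivatives are bounded. Then every derivative of $v$ is bounded on $[-\frac12,\frac12]$, by constants depending only on the form of the equation and those bounds.*

*Proof.* Let $Q=\max(1-|s|)^n|v^{(n)}(s)|$. The Landau–Kolmogorov inequality, on the interval of radius $(1-|s|)/2$ about $s$, gives $(1-|s|)^j|v^{(j)}(s)|\le C(1+Q)^{j/n}$. The equation then gives $Q\le C(1+Q)^{(n-1)/n}$, so $Q$ is bounded. Higher derivatives follow by differentiating the equation. ∎

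The equation $L\mathcal R=0$ reads $\sum T_kr_{k+1}'+u+\frac12xu'=0$. Substitute $u=\ell^2v(\ell(x-x_0))$, with $\ell\ge\max(1,|x_0|^{1/2K})$ large enough that $|v|\le1$. Lemma 2 then applies with $n=2K+1$.

If $u$ is polynomially bounded at $-\infty$, it follows that $\mathcal M$ is too. If $u=O(x^{-1-\epsilon})$ at $+\infty$, take $\ell=x_0^{1/2K}$ and interpolate between $\sup|v|$ and a high derivative. This gives $u^{(j)}=O(x^{j/2K-1-\epsilon/2})$, so $\mathcal M\to0$. The conditions on $\mathcal M$ are therefore automatic at finite order.

In the conventions of ref. [12], the $n$th Painlevé II equation with parameter $\frac12$ is

$$(\partial_x+2q)\sum_{j=1}^n\tau_j\mathcal L_j[q'-q^2]=xq-\tfrac12,\qquad\tau_n=1,\tag{20}$$

where $\mathcal L_j[-u]=\frac12(-4)^jr_j$.

**Corollary.** *For odd $n$ and real $\tau_j$, equation (20) has at most one smooth real solution on $\mathbb R$ with $q=1/(2x)+O(x^{-2})$ as $x\to+\infty$ and $q\sim(n!^2|x|/(2n)!)^{1/2n}$ as $x\to-\infty$.*

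*Proof.* Use the Miura map $u=q^2-q'$, as in refs. [4], and put $T_j=-(-4)^j\tau_j$. Equation (20) becomes $\mathcal R'+2q\mathcal R=2$. This implies (2) with $\Gamma^2=1$.

Apply Lemma 2 to (20), with $q=\ell v(\ell(x-x_0))$ and $\ell=C|x_0|^{1/2n}$. Interpolation gives $q'=o(q^2)$ at $-\infty$ and $u=O(x^{-5/4})$ at $+\infty$. By (16), $\mathcal R$ has a fixed sign near $-\infty$, so $u$ is admissible for $\Gamma=1$ or for $\Gamma=-1$.

The second value is excluded by section III B, so $u$ is unique. Then $q=(2-\mathcal R')/2\mathcal R$ is determined away from the zeros of $\mathcal R$, which are simple. ∎

This proves the conjecture of ref. [12] within the class of solutions without real poles.

## IV. JT Supergravity from the Scattering Data

Now fix $\Gamma>-1$ and assume (4). The plan is to impose the data found above and recover $u$ from them.

### A. A Riemann–Hilbert problem

Define

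$$N(z)=\frac1{\sqrt2}\begin{pmatrix}z^{-1/2}&z^{-1/2}\\ z^{1/2}&-z^{1/2}\end{pmatrix},\qquad W=\begin{pmatrix}1&w\\0&1\end{pmatrix},\qquad S=\begin{pmatrix}1&0\\ \pm iE^{-\Gamma}&1\end{pmatrix}.\tag{21}$$

The signs in $S$ refer to the upper and lower halves of the lens, and $S=I$ outside it. The problem is to find an *entire* matrix $Y(E)$ such that, with $\Psi=YW$,

$$X=\Psi\,S\,z^{\Gamma\sigma_3}e^{-\xi\sigma_3}N(z)^{-1}\longrightarrow I\qquad(E\to\infty).\tag{22}$$

Use (22) as the definition of $X$ for $|E|>\delta$, and set $X=Y\sigma_3$ for $|E|<\delta$.

There is no jump across $(\delta,\infty)$. Indeed, $\Psi Sz^{\Gamma\sigma_3}$ and $N$ both jump by $i\sigma_1$ there, while $\xi$ changes sign. The remaining contour $\Sigma$ consists of the circle and the two lens boundaries outside it.

On $\Sigma$ the relation $X_+=X_-J$ holds, with $J$ explicit and piecewise analytic. It has determinant $1$, and its cyclic product at each junction is $I$ by construction. On the lens boundaries, $J-I=O(|E|^{1/2}e^{-2\operatorname{Re}\xi})$. Lemma 1 shows that this decays exponentially, also for $x$ slightly complex. The contour can be moved slightly, so the estimates below hold up to it.

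Two standard facts about such problems will be used [17, 18].

1. The associated singular integral operator is Fredholm of index zero on $L^2(\Sigma)$. It is invertible if the problem with $X=O(1/E)$ has only the zero solution. The solution then depends analytically on parameters, and is locally Lipschitz in $J-I\in L^2\cap L^\infty$.
2. If $J-I$ is small in $L^2\cap L^\infty$, the solution is given by a convergent Neumann series.

In both cases,

$$X=I+\frac1{2\pi i}\int_\Sigma\frac{X_-(s)\,(J(s)-I)}{s-E}\,ds.\tag{23}$$

**Lemma 3.** *For every real $x$, the problem has exactly one solution.*

*Proof.* Let $(\varphi,g)$ be a row of $\Psi$ for a solution with $X=O(1/E)$. Since $\operatorname{Re}\xi\ge0$ far out in the lens,

$$\varphi=z^{-\Gamma}e^{\xi}\,O(|E|^{-3/4}),\qquad g=z^{\Gamma}e^{-\xi}\,O(|E|^{-3/4})$$

in all directions.

The function $\overline{\varphi(\bar E)}\,g(E)$ is analytic off $[0,\infty)$. It is $O(|E|^{-3/2})$ at infinity and $o(1/|E|)$ at zero, and its jump is $iE^\Gamma|\varphi|^2$. Cauchy's theorem gives $\int_0^\infty E^\Gamma|\varphi|^2dE=0$, so $\varphi=0$.

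It follows that $g$ is entire. The function $g(p^2)$ is polynomially bounded in the strip $|\operatorname{Im}p|\le h$, and is $O(e^{-c|p|^2})$ on its edges. Phragmén–Lindelöf, applied to $e^{\pm p}g(p^2)$, gives $g(p^2)=O(e^{-|p|})$ for real $p$.

Thus $g(p^2)e^{\xi}$ is analytic and polynomially bounded in the upper half $p$-plane, and it decays exponentially on the real axis. Its logarithmic integral diverges, so it vanishes identically. ∎

Liouville's theorem gives $\det Y=-1$. Uniqueness gives $\overline{Y(\bar E)}=Y(E)$, so $Y$ is real for real $E$.

### B. Recovering the string equation

The matrix $\Psi'\Psi^{-1}=Y'Y^{-1}$ is entire. Equation (22) and Liouville's theorem give

$$\Psi'=\begin{pmatrix}-\beta&1\\ \kappa-E&\beta\end{pmatrix}\Psi,$$

with $\beta(x)$ and $\kappa(x)$ real analytic. The first row $(\varphi,g)$ therefore solves the Schrödinger equation with $u=\beta^2-\beta'+\kappa$. The second row is $\partial_x+\beta$ applied to the first, and $\varphi'g-\varphi g'=1$.

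Put $r=X_{11}^2+EX_{12}^2$. For $|E|>\delta$, this is $2z$ times the product of the two entries in the first row of $\Psi S$. Those entries are solutions with unit Wronskian, so $r$ satisfies (12). Writing $r$ as the Cauchy integral of its jump gives

$$r=1+\int_\Sigma\frac{d\nu(s)}{E-s},\qquad c_jR_j[u]=\int_\Sigma s^{j-1}d\nu(s).\tag{24}$$

The measure $\nu$ decays like $e^{-c|s|}$. Hence $|R_j[u]|\le C^j j!$, locally uniformly for $x$ in a complex neighbourhood of $\mathbb R$. Since $t_j\le C^j/(j!)^2$, the series (7) converges and $\mathcal R$ is analytic.

Substituting (24) into (13) gives

$$B=b+\int_\Sigma\frac{b(x,E)-b(x,s)}{E-s}\,d\nu(s)=b\,r+O(1/E).$$

Next consider

$$\tilde{\mathcal A}=2E\,\partial_E(\Psi z^{\Gamma\sigma_3})\,(\Psi z^{\Gamma\sigma_3})^{-1}=2E\dot YY^{-1}+Y\begin{pmatrix}\Gamma&2E\dot w-2\Gamma w\\0&-\Gamma\end{pmatrix}Y^{-1}.$$

By (19), this matrix is entire and traceless, with determinant $-\Gamma^2$ at $E=0$.

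For large $E$, $\Psi z^{\Gamma\sigma_3}$ equals $XNe^{\xi\sigma_3}$ times a piecewise constant matrix. Using $2E\dot\xi=zb$ gives $\tilde{\mathcal A}_{12}=b\,r+O(1/E)$. The entire function $\tilde{\mathcal A}_{12}-B$ thus tends to zero, and so it vanishes.

Pass to the basis $(y,y')$ by subtracting $\beta$ times the first row from the second. This preserves the trace, the determinant and the upper right entry. The first row of the resulting system is $2E\dot y=\alpha y+By'$ for some $\alpha$. Its $x$-derivative gives the second row, and tracelessness forces $\alpha=-B'/2$.

The system is therefore exactly (15), and its determinant at $E=0$ is the string equation (2). This establishes condition (a), together with (16) for $\gamma=\Gamma$.

### C. Positive $x$

Two limits can be handled together: $x\to+\infty$ at fixed couplings, and $\hbar\to0$ at a fixed positive value of the original coordinate. In both, $x\to\infty$ with $t_k/x$ bounded. Choose $\delta$ so small that $\xi/(xz)$ stays close to $1$ in the disc.

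Let $\Psi_B$ have first row

$$(\xi/z)^{1/2}\left(\sqrt\pi\,z^{-\Gamma}I_\Gamma(\xi),\ \ \pi^{-1/2}z^{\Gamma}K_\Gamma(\xi)\right),\tag{25}$$

and let its second row be $z\,\partial_\xi$ of the first, at fixed $z$. The power series of the Bessel functions show that $\Psi_BW^{-1}$ is analytic in the disc, and $\det\Psi_B=-1$.

Redefine $X=\Psi\Psi_B^{-1}$ inside the disc. The large-argument Bessel expansions give the jump on the circle as a full asymptotic series in $1/\xi$:

$$\Psi_BS\,z^{\Gamma\sigma_3}e^{-\xi\sigma_3}N^{-1}=I-\frac{4\Gamma^2-1}{8\xi}\begin{pmatrix}0&1/z\\ z&0\end{pmatrix}+O(x^{-2}).\tag{26}$$

On the lens boundaries, $J-I=O(e^{-c(x+|E|)})$ by (11), so the Neumann series applies.

The first correction in (26) is off-diagonal. Hence $X_{12}=O(1/x)$ and $X_{11}=1+O(x^{-2})$, and (24) gives $|R_j[u]|\le C^j j!\,x^{-2}$. This proves condition (b), with $u=O(x^{-2})$. It also shows that $g$ has the normalization (17).

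**The topological expansion.** Restore $\hbar$. The estimates persist in a small complex neighbourhood of any compact subset of $x>0$. The Neumann series gives each $R_j[u]$ an expansion in $\hbar$, whose remainder at order $\hbar^n$ is at most $C_nC^j j!\,\hbar^n$.

Since $u=O(\hbar^2)$, Cauchy's estimates and homogeneity give $R_j[u]=O(\hbar^{2j})$. For $2j\ge n$, therefore, $R_j[u]$ equals its own remainder, and

$$\sum_{2j\ge n}t_j|R_j[u]|=O(\hbar^n).$$

The expansion of $u$ thus satisfies (2) order by order. Solving (2) for the factor $u$ in its first term determines the coefficients recursively. This proves the first statement of (iii).

**The density.** Return to $\hbar=1$. Section IV D shows that $\varphi$ is the solution that decays on the left. The identity $(\dot\varphi\varphi'-\varphi\dot\varphi')'=\varphi^2$ then gives

$$\rho(E)=\frac{E^\Gamma}{2\pi}\det(\dot\Psi_1,\Psi_1)\Big|_{x=\mu},$$

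where $\Psi_1$ is the first column of $\Psi$. For $E=p^2>\delta$, equation (22) reads

$$\Psi_1=\sqrt2\,p^{-\Gamma}X\binom{p^{-1/2}\cos\chi}{-p^{1/2}\sin\chi},\qquad\chi=\mu p+\theta(p)-\frac{\pi\Gamma}2-\frac\pi4.$$

Using $\det X=1$ gives $\rho=\dot\chi/\pi+\sin(2\chi)/(4\pi E)+O(|\dot X|)$. In the limit $\hbar\to0$, $\dot X=O(\hbar)$, and this is (9).

### D. Negative $x$

Let $a=u_0(x)\to\infty$, and put $t_k(a)=F^{(k)}(a)/k!=\sum_n\binom nk t_na^{n-k}$. For $a\ge1$ and $k\ge0$,

$$t_{k+1}(a)\le\frac{A+k_0^3}{(k+1)^2}\,t_k(a).\tag{27}$$

To see this, compare term $n$ on the left with term $n-1$ on the right when $n>k_0$, and with term $n$ otherwise. Thus Lemma 1 applies to the shifted couplings, uniformly in $a$.

Put $\Lambda=F'(a)$. It tends to infinity unless $F$ is linear. In the linear case, first rescale $E$ and $u$ by $a^{-1/2}$ and $x$ by $a^{1/4}$. This replaces $a$ by $a^{1/2}$ and $\Lambda$ by $t_1a^{3/4}$, and the argument below then applies.

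Define

$$\zeta=\sqrt{a-E},\qquad\hat\xi=\int_a^EF'(v)\sqrt{v-E}\,dv,\qquad d=(\sqrt a+\zeta)^\Gamma.$$

The phase $\hat\xi$ is (10) at $x=0$, with energy $E-a$ and couplings $t_k(a)$. Let $\hat S$ be the matrix $S$ for a narrower lens based at $a$, and set

$$\hat X=C_0\,\Psi\,\hat S\,d^{\sigma_3}e^{-\hat\xi\sigma_3}N(\zeta)^{-1}.\tag{28}$$

Since $F(a)=-x$,

$$\xi-\hat\xi=\int_0^aF'(v)\big(\sqrt{v-E}-z\big)\,dv=\frac{\text{const}}z+O(z^{-2}).$$

The function $\log(dz^{-\Gamma})$ has an expansion of the same form. Changing the lens costs only an exponentially small factor at infinity. So a lower triangular matrix $C_0$, with unit diagonal and independent of $E$, makes $\hat X\to I$. It does not alter the first row.

There is no jump on $(a,\infty)$, because $d_+d_-=E^\Gamma$. Two local modifications are now made.

*Near the origin.* For $|E|<1$, replace $\Psi$ by $Y$ in (28).

*Near $a$.* Equation (27) gives $-\hat\xi=\frac23\Lambda\zeta^3(1+O(\zeta^2))$ uniformly. Hence $\lambda=(-\frac32\hat\xi)^{2/3}$ is conformal in a disc $|E-a|<\delta$ of fixed radius. In that disc set $\hat X=C_0\Psi\Psi_A^{-1}$, where

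$$\Psi_A=N(\zeta)\,\omega^{\sigma_3}N(\sqrt\lambda)^{-1}\begin{pmatrix}f_1&f_2\\-\partial_\lambda f_1&-\partial_\lambda f_2\end{pmatrix}E^{-\Gamma\sigma_3/2}.$$

Here $f_1=\sqrt{2\pi}\,\mathrm{Ai}(\lambda)$, $f_2=\sqrt{\pi/2}\,(\mathrm{Bi}(\lambda)\pm i\,\mathrm{Ai}(\lambda))$ for $\pm\operatorname{Im}E>0$, and $\omega=E^{\Gamma/2}/d$. The product of the first three factors is analytic, because $\log\omega$ is odd in $\zeta$. Also $\Psi_A$ has the same jump as $\Psi$.

The remaining jumps are all close to the identity.

- On $|E-a|=\delta$, the Airy asymptotics give $I+O(1/\Lambda)$.
- On the shifted lens boundaries, $\omega^{\pm1}$ is bounded, and Lemma 1 gives $\operatorname{Re}\hat\xi\ge c\Lambda|\zeta|^2$.
- On $(1,a-\delta)$ and on $|E|=1$, the jump differs from $I$ by $e^{2\hat\xi}$ times a factor bounded by a power of $|\zeta|$. The part $a-\delta/2<v<a$ of the integral for $\hat\xi$ gives $-\operatorname{Re}\hat\xi\ge c\Lambda|\zeta|$. Here $F'(v)\ge c\Lambda$ by (27).

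The contours consist of translates of fixed arcs and one straight segment, so their Cauchy operators are uniformly bounded. The Neumann series gives $\hat X=I+O(1/\Lambda)$.

Put $\hat r=\hat X_{11}^2+(E-a)\hat X_{12}^2$. For large $E$ outside the lenses it equals $(\zeta/z)\,r$. By (12), its coefficients in powers of $1/(E-a)$ are $c_jR_j[u-a]$.

These coefficients are moments of a jump measure $\hat\nu$, as in (24). The bounds just listed give, for any fixed $C$ and large $\Lambda$,

$$\int e^{C|s-a|^{1/2}}\,|d\hat\nu(s)|=O(1/\Lambda).\tag{29}$$

The first moment gives $u-a=O(1/\Lambda)$. For linear $F$, undoing the rescaling gives $u-a=O(a^{-1/4})$. In either case $u-u_0\to0$.

Comparing the expansions of $\hat r$ and $r$ gives $R_k[u]=\sum_j\binom kj a^{k-j}R_j[u-a]$. Together with (27) and (29), this yields

$$\sum_{k\ge1} t_k|R_k[u]|\le\sum_{j\ge0}t_j(a)\,|R_j[u-a]|=|x|+O(1).$$

The finitely many terms of (7) with $k<k_0$ are $O(a^k)$. So $\mathcal M$ is polynomially bounded. For linear $F$ this is immediate from $u\sim a$.

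Finally, for $|E|<1$, $\varphi=(\hat XN(\zeta))_{11}\,e^{\hat\xi}/d\to0$. Thus $\varphi$ is the decaying solution there, and for all $E$ by analyticity. Equation (16) then supplies the sign of $\mathcal R$. This establishes condition (c) and completes the proof of (i)–(iii).

### E. Truncations

For $K\ge k_0$, the truncated couplings obey (4) with the same constants. The same contour therefore serves for every $K$. The phases differ by

$$|\xi-\xi_K|\le\frac{(C|p|)^{2K+3}}{(2K+3)!}\,e^{C|p|}.$$

Fix $n$ with $t_n>0$, and take $K\ge n$. On the lens boundaries, both $\operatorname{Re}\xi$ and $\operatorname{Re}\xi_K$ exceed $c|p|^{2n}-C$. Since $\sup|p|^{2K}e^{-c|p|^{2n}}\le(CK)^{K/n}$,

$$|J-J_K|\le C^K K^{-2K+K/n}\,e^{-c|E|}\qquad\text{on }\Sigma.$$

If infinitely many couplings are non-zero, $n$ can be taken arbitrarily large. Otherwise there is nothing to prove.

The limiting singular integral operator is invertible by Lemma 3, uniformly on compact sets of $x$. The bound therefore passes through (23) to $X$ and to its $1/E$ coefficient, which determines $u=2r_1$. Cauchy's formula on a large circle passes it to $Y$ and $\dot Y$, and hence to $\rho$. This proves (iv).

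## V. Discussion

The definition proposed in ref. [1] is now a well-posed problem with exactly one solution, for every $\hbar>0$ and every $\Gamma>-1$. Its content is equation (8): the scattering phase of $\mathcal H$ is the integrated disc density plus a constant, with no further corrections in $\hbar$.

For JT supergravity, the density (9) becomes

$$\rho(E)=\frac{\cosh2\pi\sqrt E}{\pi\hbar\sqrt E}-\frac1{4\pi E}\cos\left(\frac{2\sinh2\pi\sqrt E}{\pi\hbar}-\pi\Gamma\right)+O(\hbar).$$

An oscillating term of this kind was expected from the semiclassical arguments of refs. [2, 3]. Here it follows from the full equation, with a controlled error. Part (iv) justifies the truncation scheme of refs. [6, 7], although its constants are not uniform as $\hbar\to0$.

Several questions remain open.

- The theorem concerns the string equation. Convergence of finite-size matrix integrals to this solution, with all couplings present, has not been proved here.
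- Uniqueness holds among admissible solutions. It does not imply that perturbation theory alone selects a completion, and it says nothing about solutions with real poles.
- Parts (i), (ii) and (iv) cover the completion of ordinary JT gravity in ref. [19]. Its topological expansion is taken at the soft edge, $\mu=0^-$, which part (iii) does not reach.
- The construction assumes non-negative couplings. Models in which some $t_k$ are negative would need an extension of Lemma 1.
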